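\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{inftheorem}{Informal Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\dm}{d_{\mathrm{match}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tw}{\widetilde{w}}
\newcommand{\tz}{\widetilde{z}}

\title{Every Fisherman Can Be Found:\\ Linear Regression under Self-Selection Bias without Separation}
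\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the unknown-index self-selection model of Cherapanamjeri, Daskalakis, Ilyas and Zampetakis, one sees a Gaussian covariate $x\in\R^d$ and the largest of $k$ linear responses $\ip{w_j}{x}+\eta_j$, where the noises are independent standard Gaussians. The goal is to estimate the regressors $w_j$, which have norm at most $B$, to accuracy $\eps$. Existing algorithms for general $k$ require that no regressor be ``covered'' by another, with some margin $\Delta$. The only polynomial-time one, due to Zhou, takes time $(dk/\eps)^{\poly(B/\Delta)}$.

We remove this assumption and determine the optimal exponent of $k$ up to a constant factor. (1) Arbitrary regressors can be recovered, with their multiplicities, from $\widetilde O(d)\cdot k^{O(B^2+B/\eps)}$ samples in time $\poly(d)\cdot k^{O(B^2+B/\eps)}$. (2) Every estimator needs $k^{\Omega(B^2+B/\eps)}$ samples once $k\ge\poly(B/\eps)$. (3) If the regressors are merely at pairwise distance $\Delta$, then $\eps$ leaves the exponent, and $\widetilde O(d)\,\eps^{-2}\cdot k^{O(B^2)}(kB/\Delta)^{O(B/\Delta)}$ samples suffice for an efficient algorithm.
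\end{abstract}

\section{Introduction}

Consider the village of Roy \cite{Roy51}, where each inhabitant takes up whichever of $k$ occupations pays her best. An analyst obtains the tax rolls, which list everyone's features and income but not their occupation. To make matters worse, the occupations resemble one another. River fishing and lake fishing reward almost the same traits. Trapping rewards an even blend of the traits of a hunter and a fisher, so nobody becomes a trapper on the strength of her features alone.
\begin{center}
\emph{Can the analyst still tell what each occupation rewards?}
\end{center}

\paragraph{Unknown-index self-selection.}
Cherapanamjeri, Daskalakis, Ilyas and Zampetakis \cite{CDIZ23} modeled such data, and data from markets in disequilibrium \cite{FJ72}, by
\[
y=\max_{j\in[k]}\{\ip{w_j}{x}+\eta_j\},\qquad x\sim\mathcal N(0,I_d),\quad \eta\sim\mathcal N(0,I_k),
\]
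where only $(x,y)$ is observed. They proved that the distribution of $(x,y)$ always determines the regressors. Their finite-sample algorithm, however, assumes $\|w_j\|\le B$ together with
\begin{equation}\label{eq:uncovered}
|\ip{w_i}{w_j}|/\|w_j\|+\Delta\le\|w_j\|\qquad\text{for all }i\ne j.
\end{equation}
Following \cite{GM24}, we call regressors satisfying a condition of this type \emph{uncovered}. The condition excludes both the two kinds of fishing and the trapper.

\paragraph{Prior guarantees.}
Three later papers improved the running time, each under a version of \eqref{eq:uncovered}. The table lists the resulting bounds. Its second and third rows treat $B$ and $\Delta$ as constants.
\begin{center}\small
\begin{tabular}{lll}
\toprule
& Separation assumed & Running time\\
\midrule
\cite{CDIZ23} & uncovered & $\poly(d)\exp(\poly(B/\eps)\,\widetilde O(k))$\\
Gaitonde, Mossel \cite{GM24} & uncovered & $\poly(d,k,1/\eps)+O(\log(k)/\eps)^{O(k)}$\\
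Kalavasis, Mehrotra, Zhou \cite{KMZ26} & uncovered & $\poly(d,k,1/\eps)+(k\log k)^{O(k)}$\\
Zhou \cite{Zho26} & uncovered & $(dk/\eps)^{\poly(B/\Delta)}$\\
\midrule
Theorem \ref{thm:main} & none & $\poly(d)\,k^{O(B^2+B/\eps)}$\\
Theorem \ref{thm:sep} & $\|w_i-w_j\|\ge\Delta$ & $\poly(d)\,\widetilde O(\eps^{-2})\,k^{O(B^2)}(kB/\Delta)^{O(B/\Delta)}$\\
\bottomrule
\end{tabular}
\end{center}
Some such condition is unavoidable when all $k$ responses share one noise term, because a regressor in the convex hull of the others then has no effect on $y$. With independent noises, as in the original model, we show that it can be dropped.

\subsection{Our Results}

Our main result is a finite-sample, efficient form of the identifiability theorem of \cite{CDIZ23}. It allows regressors that coincide, vanish, or lie in the convex hull of the others.

\begin{inftheorem}[Estimation without Separation -- Theorem \ref{thm:main}]
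Any $k$ regressors of norm at most $B$ can be estimated to accuracy $\eps$, up to relabeling, in time $\poly(d)\cdot k^{O(B^2+B/\eps)}$.
\end{inftheorem}

Both terms of the exponent are necessary, even with unlimited computation.

\begin{inftheorem}[Matching Lower Bound -- Theorem \ref{thm:lower}]
For $k\ge\poly(B/\eps)$, this task requires $k^{\Omega(B^2+B/\eps)}$ samples.
\end{inftheorem}

In particular, a bound polynomial in $1/\eps$ needs some assumption. It is enough that the regressors be distinct, which is much weaker than \eqref{eq:uncovered}.

\begin{inftheorem}[Pairwise Separation -- Theorem \ref{thm:sep}]
If the regressors are at pairwise distance at least $\Delta$ and $k\ge B/\Delta$, then they can be estimated to any accuracy $\eps$ from $\widetilde O(d)\,\eps^{-2}\,k^{O(B^2+B/\Delta)}$ samples, in time polynomial in this number.
\end{inftheorem}

In this last bound the term $B^2$ is again necessary. We do not know whether the term $B/\Delta$ is. We also make no optimality claim when $k$ is small compared with $B/\eps$.

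\subsection{Our Techniques}

\paragraph{From a maximum to a mixture.}
Weighting a sample by $e^{by}$ turns the maximum into a sum, up to a relative error $ke^{-b^2/4}$. The weighted covariate then looks like a Gaussian mixture with means $bw_j$. But component $j$ has weight $e^{b^2\|w_j\|^2/2}$, so short regressors are buried under the error caused by long ones.

\paragraph{Changing the weights without changing the components.}
We split $x$ into independent Gaussian pieces. Any reweighting by a function of the first piece alters the mixture weights, while the other pieces still form a mixture of spherical Gaussians. We reweight using the support function of the points found so far. The weight of $w_j$ is then governed by its distance to their convex hull, so each round reveals a regressor outside that hull. This yields an approximate convex hull of all the regressors.

\paragraph{Removing the weights.}
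Given the hull, we can discard the samples whose first piece is strongly correlated with some regressor. The weight of each component becomes a very smooth function of the tilt applied to that piece. We extrapolate it from large tilts, where the maximum acts like a sum, to tilt zero, where all weights equal one. The result simulates the \emph{uniform} mixture, to any desired accuracy.

\paragraph{Locating and counting.}
We locate the components from implicitly represented moments of order $O((B/\eps)\log k)$, by solving one eigenvalue problem for each point of a net in $O(\log k)$ dimensions. We then estimate how many regressors lie near each location and round these counts along a spanning tree.

\paragraph{The lower bound.}
We construct two multisets on the line that agree in $\Omega((B/\eps)\log k)$ moments, although only one of them has a point near the origin. Extra regressors at $\pm B$ confine the response to a region where the hazard rate is analytic and only those moments matter.

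\subsection{Related Work}

\paragraph{Self-selection.}
The closest work is that of Zhou \cite{Zho26}. It observes that large responses make the covariate resemble a mixture, applies implicit tensor methods, and peels off regressors in order of decreasing norm. It also handles intercepts and equicorrelated noise, including max-affine regression, which we do not. Gaitonde and Mossel \cite{GM24} allow general subgaussian noise. They also noted that a regressor may attain the maximum only with probability polynomially small in $k$, with an exponent that grows with $B$. The $B^2$ part of our lower bound is their observation. The rate $d/\eps^2$ for uncovered regressors is due to \cite{KMZ26}. For $k=2$, \cite{CDIZ23} obtain polynomial dependence on $B/\Delta$, which our bounds do not give.

\paragraph{Gaussian mixtures.}
The recursive projection of moment tensors in Section \ref{sec:list} is due to Liu and Li \cite{LL22} and was generalized by Diakonikolas and Kane \cite{DK25}. See \cite{DD26} for recent work on recovering mixtures from moments. Reweighting by a squared polynomial is a standard rounding device \cite{BKS15}, and moment matching is the standard route to lower bounds for mixtures \cite{WY20}.

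\paragraph{Other tools.}
Splitting a Gaussian by external randomization is known as data fission \cite{LDWR21}. Rounding along a tree comes from capacitated $k$-center \cite{ABC15}. Correcting an estimator by simulation is indirect inference \cite{GMR93}. Our reduction to $k$ dimensions uses the spectral step of \cite{CDIZ23}.

\section{Model and Main Results}

\textbf{Notation.} Throughout, $k\ge2$, $B\ge1$, and
\[
\ell=\lceil\log 2k\rceil,\qquad A=B\sqrt\ell,\qquad\text{so that}\quad e^{O(A^2)}=k^{O(B^2)}.
\]
We write $\cB(B)$ for the Euclidean ball of radius $B$ about the origin, $g$ for a standard Gaussian vector, and $\Phi$ for the standard normal distribution function. Tensors carry the Euclidean norm. All implicit constants and polynomial degrees are absolute, and $\widetilde O(d)$ hides powers of $\log d$.

\subsection{The Unknown-Index Setting}

\begin{definition}[Self-Selection with Unknown Index \cite{CDIZ23}]\label{def:model}
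Let $W=(w_1,\dots,w_k)$ with $w_j\in\cB(B)\subset\R^d$. A sample is a pair $(x,y)$, where $x\sim\mathcal N(0,I_d)$ and $\eta\sim\mathcal N(0,I_k)$ are independent, $y_j=\ip{w_j}{x}+\eta_j$, and $y=\max_jy_j$. The error of an estimate $\widehat W$ is
\[
\dm(\widehat W,W)=\min_{\sigma\in S_k}\max_{j\in[k]}\|\widehat w_{\sigma(j)}-w_j\|.
\]
\end{definition}

\begin{theorem}[Estimation without Separation]\label{thm:main}
There is an algorithm that, given $k$, $B$, $\eps\in(0,1]$ and $\widetilde O(d)\cdot k^{O(B^2+B/\eps)}$ samples, runs in time $\poly(d)\cdot k^{O(B^2+B/\eps)}$ and outputs $\widehat W$ with $\dm(\widehat W,W)\le\eps$ with probability at least $0.99$.
\end{theorem}

\begin{theorem}[Lower Bound]\label{thm:lower}
There are absolute constants $c,C>0$ with the following property. Let $\eps\le1/4$ and $d\ge k\ge(B/\eps)^C$. Any estimator that achieves $\dm(\widehat W,W)\le\eps$ with probability $2/3$ for every $W$ uses at least $k^{c(B^2+B/\eps)}$ samples.
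\end{theorem}

\begin{theorem}[Estimation under Pairwise Separation]\label{thm:sep}
Suppose that $\|w_i-w_j\|\ge\Delta$ for all $i\ne j$, where $\Delta\in(0,1]$ is known, and let $\eps\in(0,1]$. For some $\Lambda=k^{O(B^2)}(kB/\Delta)^{O(B/\Delta)}$, there is an algorithm that uses $(\widetilde O(d)+d/\eps^2)\Lambda$ samples, runs in time $\poly(d)\,\eps^{-2}\log^2(2/\eps)\,\Lambda$, and achieves $\dm(\widehat W,W)\le\eps$ with probability at least $0.99$.
\end{theorem}

Condition \eqref{eq:uncovered} implies $\|w_i-w_j\|\ge\Delta$, so Theorem \ref{thm:sep} applies to every instance covered by the main unknown-index theorem of \cite{CDIZ23}.

\medskip\noindent\textbf{Remark.} (Conventions) We count real arithmetic operations and treat Gaussian sampling, elementary functions and eigendecompositions as exact. Expectations are estimated by averaging fresh draws. By Chebyshev's inequality, $M/(\delta^2\zeta)$ draws of a vector with second moment $M$ give error at most $\delta$ except with probability $\zeta$. Each algorithm has at most ten phases, each allowed failure probability $10^{-3}$, and we analyze a phase assuming that the earlier estimates were accurate.

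\subsection{Polynomial Tools}

The following elementary facts are proved in Appendix \ref{app:poly}.

\begin{fact}[Coefficients]\label{f:coef}
If a polynomial of degree at most $N$ is bounded by $1$ on $[0,1]$, or on $[1,e]$, then the absolute values of its coefficients sum to $e^{O(N)}$.
\end{fact}

\begin{fact}[Fej\'er Kernel]\label{f:fejer}
For each integer $N\ge1$ there is a polynomial $F_N$ of degree less than $N$ such that $\max\{0,1-N^2t\}\le F_N(t)\le\min\{1,1/(N^2t)\}$ on $[0,1]$.
\end{fact}

\begin{fact}[Windows]\label{f:window}
For $0<\rho\le B$ and an integer $D\ge1$, there is a polynomial $P$ of degree at most $4DB/\rho$, with $0\le P\le1$ on $[1,e]$, such that $R(r)=P(e^{r^2/4B^2})$ satisfies
\[
1-R(r)\le(2r/\rho)^{2D}\quad\text{and}\quad R(r)\le(6\rho/r)^{2D}\qquad\text{for }0\le r\le2B.
\]
We call $R$ the window of scale $\rho$ and order $D$.
\end{fact}

\begin{fact}[Extrapolation]\label{f:extra}
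Let $t_i=t_0+iH_0/N$ for $0\le i<N$. Suppose that $|t-t_i|\le H_1$ for all $i$, where $H_1\ge H_0$. The Lagrange coefficients $L_i$ of these nodes at $t$ satisfy $\sum_i|L_i|\le(2eH_1/H_0)^N$. Moreover, for smooth $f$,
\[
\Big|f(t)-\sum_iL_if(t_i)\Big|\le H_1^N\sup|f^{(N)}|/N!,
\]
where the supremum is over the smallest interval containing $t$ and the nodes.
\end{fact}

\section{Parameter Estimation without Separation}

In this section we prove Theorem \ref{thm:main}. Section \ref{sec:tilt} relates the model to a weighted mixture, and Section \ref{sec:list} locates the heavy components of such a mixture. Section \ref{sec:hull} uses this to approximate the convex hull of the regressors. Sections \ref{sec:sim} and \ref{sec:count} remove the weights and recover the multiplicities. Section \ref{sec:proof} combines these steps with a reduction to $d\le k$.

\subsection{Tilting the Response}\label{sec:tilt}

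\begin{lemma}[Tilting]\label{lem:tilt}
Let $b_0,\dots,b_r\ge0$ and $b^2=\sum_ib_i^2>0$. From one sample $(x,y)$ we can generate independent standard Gaussian vectors $X=(x_0,\dots,x_r)$ such that $Z=e^{by-b^2/2}$ and $\Theta_j=\exp(\sum_ib_i\ip{w_j}{x_i})$ satisfy
\[
(1-ke^{-b^2/4})\sum_j\Theta_j\le\E[Z\mid X]\le\sum_j\Theta_j,\qquad \E[Z^2\mid X]\le e^{b^2}\sum_j\Theta_j^2.
\]
\end{lemma}
\begin{proof}
Draw independent standard Gaussian vectors $g_i$ and set $x_i=g_i+\frac{b_i}{b}\big(x-\sum_{i'}\frac{b_{i'}}{b}g_{i'}\big)$. A covariance computation shows that the $x_i$ are independent and standard. They are independent of $\eta$, and $bx=\sum_ib_ix_i$. Let $Z_j=e^{by_j-b^2/2}$, so that $Z=\max_jZ_j$. Given $X$,
\[
\E Z_j=\Theta_j,\qquad \E Z_j^2=e^{b^2}\Theta_j^2,\qquad \E\sqrt{Z_iZ_j}=e^{-b^2/4}\sqrt{\Theta_i\Theta_j}\le e^{-b^2/4}\,\frac{\Theta_i+\Theta_j}2\quad(i\ne j).
\]
Now use $\sum_jZ_j-\sum_{i<j}\sqrt{Z_iZ_j}\le Z\le\sum_jZ_j$ and $Z^2\le\sum_jZ_j^2$.
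\end{proof}

We will always combine this lemma with the identity
\begin{equation}\label{eq:shift}
\E[e^{\ip{u}{g}}\phi(g)]=e^{\|u\|^2/2}\,\E\,\phi(u+g).
\end{equation}

\subsection{Locating the Heavy Regressors}\label{sec:list}

For $w\in\cB(B)$ let $\tw=(1,w/B)$, so that $\|\tw\|^2\le2$. For a random vector $z_i\in\R^d$ let $\tz_i=(1,z_i)$.

\begin{definition}[Moment Sampler]
Let $\pi_j\ge0$ and $\sum_j\pi_j\le1$. A \emph{moment sampler} for $\pi$ of order $m$, bias $\delta$ and second moment $M$ generates $(Z,z_1,\dots,z_m)$ such that, for every tensor $T$ of order $m$, the variable $Y_T=Z\ip{T}{\tz_1\otimes\dots\otimes\tz_m}$ satisfies
\[
\Big|\E Y_T-\sum_j\pi_j\ip{T}{\tw_j^{\otimes m}}\Big|\le\delta\|T\|,\qquad \E Y_T^2\le M\|T\|^2.
\]
\end{definition}

Lower orders are included, by padding $T$ with copies of the first basis vector. To build samplers we use the following observation. If the $z_i$ are independent with law $\mathcal N(u,I)$, then $\E\tz_i\tz_i^\top\preceq(2+\|u\|^2)I$, and hence
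\begin{equation}\label{eq:multi}
\E\ip{T}{\tz_1\otimes\dots\otimes\tz_m}^2\le(2+\|u\|^2)^m\|T\|^2.
\end{equation}

When $d\le k$, we draw once and for all a Johnson--Lindenstrauss matrix $J$ with $O(\ell)$ rows. With probability $0.999$ it preserves, within a factor $2$, all distances among the origin, the regressors and the standard basis vectors. We assume that it does. In particular $\|Jw_j\|\le2B$ and $\|J\|_F^2\le4k$.

\begin{proposition}[Locating]\label{prop:list}
There is an absolute constant $C_1\ge1$ with the following property. Let $d\le k$, $0<\rho\le B$ and $m\ge C_1B\ell/\rho$. Suppose we have a moment sampler for $\pi$ of order $m$, bias $e^{-C_1m}$ and second moment $M\ge1$. With $Me^{O(m)}/\zeta$ calls and operations we can find, except with probability $\zeta$, a list of at most $k$ points of $\cB(B)$ such that
\begin{itemize}
\item[(i)] every listed point is within $\rho$ of some regressor, and
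\item[(ii)] every $w_i$ with $\pi_i\ge1/2k$ is within $\rho$ of some listed point.
\end{itemize}
\end{proposition}
\begin{proof}
Put $\delta=e^{-C_1m}$, $s=\lfloor m/2\rfloor-1$ and $\rho_1=\rho/15$. Note that $k\le e^m$ and $B/\rho\le e^m$. In the error bounds below, the constants in $e^{O(m)}$ do not depend on $C_1$, so $e^{O(m)}\sqrt\delta$ is negligible when $C_1$ is large. We will estimate $e^{O(m)}$ moments $\sum_j\pi_j\ip{T}{\tw_j^{\otimes r}}$ with $r\le m$, each to within $2\delta\|T\|$.

\emph{Step 1: recursive projection} \cite{LL22,DK25}. We build subspaces $V_0=\R$ and $V_r\subseteq U_r:=V_{r-1}\otimes\R^{d+1}$ of dimension at most $k$, for $r\le s$. An orthonormal basis of $V_r$ is stored in the product basis of $U_r$. The projection of a product tensor onto $U_r$ or $V_r$ can then be computed recursively in polynomial time.

Let $S_r$ be the compression of $\sum_j\pi_j\tw_j^{\otimes r}(\tw_j^{\otimes r})^\top$ to $U_r$. Each entry of $S_r$ is a moment with $\|T\|=1$, and $\dim U_r\le2k^2$. So we can compute a symmetric estimate of $S_r$ with operator-norm error $4k^2\delta$. Let $V_r$ be spanned by its top $k$ eigenvectors, or $V_r=U_r$ if $\dim U_r\le k$. Since $S_r\succeq0$ has rank at most $k$, its compression to $U_r\cap V_r^\perp$ has norm at most $8k^2\delta$ and trace at most $8k^3\delta$. By Pythagoras, $E_r=\sum_j\pi_j\dist(\tw_j^{\otimes r},V_r)^2$ satisfies $E_r\le2E_{r-1}+8k^3\delta$. Hence $E_s\le e^{O(m)}\delta$.

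\emph{Step 2: localizing polynomials.} For a tensor $T$ of order $s$ write $p_T(w)=\ip{T}{\tw^{\otimes s}}$. Fix $i$ and let $r_j=\|w_j-w_i\|$. We claim that some $T$ with $\|T\|\le e^{O(m)}$ satisfies
\begin{equation}\label{eq:local}
p_T(w_i)=1,\qquad 0\le p_T(w_j)\le\min\{1,(\rho_1/16r_j)^{2\ell}\}\quad\text{for all }j.
\end{equation}
Let $N=\lceil32B/\rho_1\rceil$, so that $2N\ell\le s$ for large $C_1$, and let $\xi_j=(w_j-w_i)/2B$. By Fact \ref{f:fejer}, the values $F_N(\|\xi_j\|^2)^\ell$ obey \eqref{eq:local}. By Fact \ref{f:coef}, they equal $\sum_{a\le N\ell}c_a\|\xi_j\|^{2a}$ with $\sum_a|c_a|\le e^{O(m)}$. Let $\Pi_a$ be the orthogonal projector onto the span of $\xi_1^{\otimes a},\dots,\xi_k^{\otimes a}$, viewed as a tensor of order $2a$. Then $\|\xi_j\|^{2a}=\ip{\Pi_a}{\xi_j^{\otimes2a}}$ and $\|\Pi_a\|\le\sqrt k$. Finally, $\xi_j$ is the image of $\tw_j$ under a linear map of norm at most $1$ that does not depend on $j$. Pulling the $\Pi_a$ back along this map, padding and summing gives $T$.

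The projection $q$ of $T$ onto $V_s$ satisfies
\begin{equation}\label{eq:proj}
\sum_j\pi_j\big(p_q(w_j)-p_T(w_j)\big)^2\le\|T\|^2E_s\le e^{O(m)}\delta.
\end{equation}

\emph{Step 3: the test.} Let $u$ range over a $(\rho_1/4)$-net of the ball of radius $2B$ in the target space of $J$. A cubic grid provides such a net with $O(B/\rho)^{O(\ell)}\le e^{O(m)}$ points, all of norm at most $3B$. Define
\[
\alpha(q)=\sum_j\pi_jp_q(w_j)^2,\qquad
\gamma_u(q)=\sum_j\pi_jp_q(w_j)^2\frac{\|Jw_j-u\|^2}{\rho_1^2},\qquad
\mu(q)=\sum_j\pi_jp_q(w_j)^2w_j.
\]
On $V_s$, the coefficients of the quadratic forms $\alpha$, $\gamma_u$ and $\mu/\rho_1$ are moments of order at most $2s+2\le m$, with tensors of norm $e^{O(m)}$. We therefore get estimates $\widehat\alpha$, $\widehat\gamma_u$ and $\widehat\mu/\rho_1$ with error $e^{O(m)}\delta\|q\|^2$. We accept $u$ if some nonzero $q\in V_s$ has
\[
\widehat\gamma_u(q)+\sqrt\delta\,\|q\|^2\le\widehat\alpha(q).
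\]
This is an eigenvalue problem. For each accepted $u$ we record $v_u=\widehat\mu(q)/\widehat\alpha(q)$.

Suppose that $u$ is accepted. Then $\gamma_u(q)+\frac12\sqrt\delta\|q\|^2\le\alpha(q)$. So under the distribution proportional to $\pi_jp_q(w_j)^2$, the mean of $\|Jw_j-u\|^2$ is at most $\rho_1^2$. In particular, some $i$ has $\|Jw_i-u\|\le\rho_1$. For \emph{every} such $i$, the mean of $\|w_j-w_i\|\le2\|Jw_j-Jw_i\|$ is at most $4\rho_1$, and so $\|\mu(q)/\alpha(q)-w_i\|\le4\rho_1$. Since $\alpha(q)\ge\frac12\sqrt\delta\|q\|^2$, the estimation errors move this ratio by at most $e^{O(m)}\sqrt\delta\rho_1$. Thus $\|v_u-w_i\|\le5\rho_1$.

Conversely, let $\pi_i\ge1/2k$, choose $u$ with $\|Jw_i-u\|\le\rho_1/4$, and take $T$ from Step 2. Then $\alpha(T)\ge1/2k$ and $\|Jw_j-u\|^2\le8r_j^2+\rho_1^2/8$. Treating $r_j\le\rho_1/8$ and $r_j>\rho_1/8$ separately, \eqref{eq:local} gives
\[
\gamma_u(T)\le\alpha(T)/4+16^{-\ell}/8\le\alpha(T)/2.
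\]
By \eqref{eq:proj}, replacing $T$ by $q$ changes $\alpha$ and $\gamma_u$ by at most $e^{O(m)}\sqrt\delta$. The same bound covers $\sqrt\delta\|q\|^2$ and the estimation errors. These are all far below the slack $1/4k$, so $u$ is accepted and $\|v_u-w_i\|\le5\rho_1$.

To finish, project the points $v_u$ onto $\cB(B)$ and keep a maximal subset with pairwise distances greater than $10\rho_1$. No two kept points are within $5\rho_1$ of the same regressor, so at most $k$ remain. Property (ii) holds with $15\rho_1=\rho$.
\end{proof}

\subsection{Finding the Convex Hull}\label{sec:hull}

For a finite set $\cH$ containing the origin, let $h(x)=\max_{v\in\cH}\ip{v}{x}$. Let $c_0\in(0,1/2)$ be a small absolute constant, to be fixed in Proposition \ref{prop:sim}.

\begin{definition}[Envelope]
A finite set $\cH\subset\cB(B)$ containing the origin is an \emph{envelope} if $\E h(g)\le3A$ and $\dist(w_j,\conv\,\cH)\le c_0$ for all $j$.
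\end{definition}

The next lemma shows that reweighting by $e^{-\beta h}$ favors the regressors far from $\conv\,\cH$.

\begin{lemma}\label{lem:weights}
Let $\beta\ge0$ and $r=\dist(w,\conv\,\cH)$. Then
\[
\beta^2r^2/2-\beta\,\E h(g)\le\log\E e^{\beta(\ip{w}{g}-h(g))}\le\beta^2r^2/2.
\]
\end{lemma}
\begin{proof}
Let $v$ be the point of $\conv\,\cH$ nearest to $w$, and let $u=w-v$. The upper bound follows from $h(g)\ge\ip{v}{g}$. For the lower bound, optimality of $v$ gives $h(u)=\ip{v}{u}$, so $h(g+\beta u)\le h(g)+\beta\ip{v}{u}$. Shifting $g$ by $\beta u$,
\[
\E e^{\beta(\ip{w}{g}-h(g))}
=\E e^{\beta(\ip{w}{g+\beta u}-h(g+\beta u))-\beta\ip{u}{g}-\beta^2r^2/2}
\ge e^{\beta^2r^2/2}\,\E e^{\beta(\ip{v}{g}-h(g))}.
\]
Now apply Jensen's inequality.
\end{proof}

\begin{proposition}\label{prop:hull}
If $d\le k$, an envelope can be found with $k^{O(B^2)}$ samples and operations.
\end{proposition}
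\begin{proof}
Start from $\cH=\{0\}$ and write $r_j=\dist(w_j,\conv\,\cH)$. We run stages $\rho=B/2,B/4,\dots$, stopping after the first one with $\rho\le c_0$. Thus $\rho\ge c_0/2$ throughout. Stage $\rho$ begins with $\max_jr_j\le2\rho$ and will end with $\max_jr_j\le\rho$.

A stage has $k$ rounds. Each round adds to $\cH$ at most $k$ points, all within $\rho/2$ of regressors. Write each added point as a regressor plus an error, and use $\E\max_{i\le n}\ip{v_i}{g}\le\sqrt{2\log n}\max_i\|v_i\|$ for the regressors and for the errors of each stage. This shows that at all times
\[
\E h(g)\le B\sqrt{2\ell}+\sum_\rho(\rho/2)\sqrt{4\ell}\le3A.
\]

We now describe a round. Let $m=\lceil2C_1B\ell/\rho\rceil$ and $\beta=KA/\rho$, where $K$ is a large constant depending on $c_0$ and $C_1$. Note that $\beta^2\ge K^2m/3C_1$. Apply Lemma \ref{lem:tilt} with $b_0=\beta$ and $b_1=\dots=b_m=1/B$, and let $Z'=Ze^{-\beta h(x_0)}$ and $z_i=x_i$. By \eqref{eq:shift}, the term $\Theta_j$ makes $z_1,\dots,z_m$ independent with law $\mathcal N(w_j/B,I)$ and gives them total weight
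\[
a_j=e^{m\|w_j\|^2/2B^2}\,\E e^{\beta(\ip{w_j}{g}-h(g))}.
\]
By Lemma \ref{lem:weights},
\begin{equation}\label{eq:aj}
\beta^2r_j^2/2-3\beta A\le\log a_j\le\beta^2r_j^2/2+m/2.
\end{equation}
Let $S=\sum_ja_j$, so that $S\ge e^{-3\beta A}=e^{-O(A^2)}$. By Lemma \ref{lem:tilt}, \eqref{eq:multi}, and Lemma \ref{lem:weights} with $2\beta$ in place of $\beta$, every unit tensor $T$ has
\[
\E\big[Z'^2\ip{T}{\tz_1\otimes\dots\otimes\tz_m}^2\big]\le e^{b^2}\cdot k\,e^{8\beta^2\rho^2}\cdot e^{2m}6^m=e^{O(A^2)}.
\]
Since $\E Z'$ is within a factor $1-ke^{-b^2/4}$ of $S$, averaging $e^{O(A^2)}$ draws gives a number $\widehat S\in[S,2S]$. Then $(Z'/\widehat S,z_1,\dots,z_m)$ is a moment sampler for $\pi_j=a_j/\widehat S$ with second moment $e^{O(A^2)}$. By Lemma \ref{lem:tilt} and \eqref{eq:multi}, its bias is at most $ke^{-\beta^2/4}3^{m/2}\le e^{-C_1m}$. We run Proposition \ref{prop:list} with accuracy $\rho/2$ and add its output to $\cH$.

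Suppose that $\max_jr_j>\rho$ at the start of the round, and let $i$ maximize $a_i$. By \eqref{eq:aj},
\[
r_i^2\ge\rho^2-6A/\beta-m/\beta^2\ge\rho^2-6\rho/K-3C_1/K^2>\rho^2/4
\]
for large $K$. As $\pi_i\ge1/2k$, the round ends with $r_i\le\rho/2$. The distances $r_j$ never increase, so $\max_jr_j\le\rho$ after $k$ rounds. There are $O(k\log2B)$ rounds in all, each of cost $e^{O(A^2)}$.
\end{proof}

\subsection{Removing the Weights}\label{sec:sim}

We now simulate the uniform mixture. For later use we allow a shift of the origin and a prescribed radial weight.

\begin{proposition}[Simulation]\label{prop:sim}
If $c_0$ is small enough, the following holds in every dimension. We are given an envelope $\cH$, a center $v\in\cB(B)$, a number $Q\ge A^2$, an integer $m\ge1$ and $\tau\ge0$ with $m\tau^2B^2\le Q$, and a polynomial $P$ of degree at most $Q$ with $|P|\le1$ on $[1,e]$. Put $u_j=w_j-v$ and $\mu_j=(\tau u_j,\dots,\tau u_j)\in\R^{md}$. Using at most two samples and polynomial time in expectation, we can generate $(Z,z)\in\R\times\R^{md}$ such that, for every function $\phi$,
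\begin{align*}
\Big|\E[Z\phi(z)]-\sum_jP\big(e^{\|u_j\|^2/4B^2}\big)\,\E\phi(\mu_j+g)\Big|&\le e^{-Q}\max_j\E|\phi(\mu_j+g)|,\\
\E[Z^2\phi(z)^2]&\le e^{O(Q)}\max_j\E\phi(2\mu_j+g)^2.
\end{align*}
\end{proposition}
\begin{proof}
It suffices to treat the weights $e^{\kappa\|u_j\|^2}$ with $0\le\kappa B^2\le Q$. Indeed, we may then pick a monomial of $P$ uniformly at random and multiply $Z$ by its coefficient and by $1+\deg P$. By Fact \ref{f:coef}, this costs a factor $e^{O(Q)}$, which we absorb by first multiplying $Q$ by a constant.

Replace $y$ by $y-\ip{v}{x}$, so that the regressors become the $u_j$, of norm at most $2B$. Let $\beta=\sqrt Q/c_0$. For $t\in[\beta,2\beta]$, apply Lemma \ref{lem:tilt} with coefficient $t$ on $x_0$, coefficient $\tau$ on each of $m$ vectors that form $z$, and coefficient $(2\kappa+m\tau^2(t/\beta-1))^{1/2}$ on one further vector, which we ignore. Then $\beta^2\le b^2\le4\beta^2+4Q$. Repeat with fresh samples until
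\[
|\ip{v'}{x_0}|\le14A\qquad\text{for all }v'\in\cH\cup\{v\}.
\]
The largest of these inner products has mean at most $6A+B\le7A$, so a trial succeeds with probability at least $1/2$. Write $\E_*$ for expectation given success, and $Z_t$ for the resulting value of $Z$. By \eqref{eq:shift},
\[
\E_*[\Theta_j\phi(z)]=e^{\kappa\|u_j\|^2}f_j(t)\,\E\phi(\mu_j+g),\qquad
f_j(t)=\E_*e^{tU_j},\qquad U_j=\ip{u_j}{x_0}+\frac{m\tau^2\|u_j\|^2}{2\beta}.
\]
We would like to set $t=0$, because $f_j(0)=1$.

Write $w_j$ as a point of $\conv\,\cH$ plus a vector $e_j$ of norm at most $c_0$. On success,
\[
|U_j|\le28A+2Q/\beta+|\ip{e_j}{x_0}|\le30c_0\beta+|\ip{e_j}{x_0}|,
\]
and therefore
\begin{equation}\label{eq:mgf}
\E_*e^{6\beta|U_j|}\le4e^{180c_0\beta^2+18c_0^2\beta^2}=e^{O(c_0\beta^2)}.
\end{equation}
Apply Fact \ref{f:extra} with $N=\lceil\beta^2/24\rceil$ nodes $t_i=\beta+i\beta/N$ and target $0$. It gives $\sum_i|L_i|\le(4e)^N\le e^{\beta^2/8+3}$. Since $(4\beta|U_j|)^N/N!\le e^{4\beta|U_j|}$, it also gives
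\[
\Big|1-\sum_iL_if_j(t_i)\Big|\le\frac{(2\beta)^N}{N!}\E_*\big[|U_j|^Ne^{2\beta|U_j|}\big]\le2^{-N}e^{O(c_0\beta^2)}.
\]
Choose $i$ uniformly, run the above procedure with $t=t_i$, and output $Z=NL_iZ_{t_i}$ together with $z$.

The bias has two sources, the extrapolation error and the relative error $ke^{-\beta^2/4}$ in Lemma \ref{lem:tilt}. We have $k\le e^Q$, $e^{\kappa\|u_j\|^2}\le e^{4Q}$ and $Q=c_0^2\beta^2$, and \eqref{eq:mgf} bounds each $f_j(t_i)$. So the bias is at most
\[
\big(2^{-\beta^2/24}+e^{\beta^2/8}e^{-\beta^2/4}\big)\,e^{O(c_0\beta^2)}\max_j\E|\phi(\mu_j+g)|.
\]
For small $c_0$, the prefactor is at most $e^{-c_0^2\beta^2}=e^{-Q}$. This fixes $c_0$. Finally, Lemma \ref{lem:tilt} and \eqref{eq:shift} give
\[
\E_*[Z_t^2\phi(z)^2]\le e^{b^2}\sum_j\E_*\big[e^{2t\ip{u_j}{x_0}}\big]\,e^{16Q}\,\E\phi(2\mu_j+g)^2.
\]
Together with \eqref{eq:mgf} and $N|L_i|\le e^{O(Q)}$, this proves the second bound.
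\end{proof}

\subsection{Counting the Regressors}\label{sec:count}

\begin{proposition}\label{prop:count}
Let $d\le k$ and $\rho\le1/4$. Given an envelope, we can find $\widehat W$ in $\cB(B)$ with $\dm(\widehat W,W)\le3\rho$, using $k^{O(B^2+B/\rho)}$ samples and operations in expectation.
\end{proposition}
\begin{proof}
\emph{Step 1: locations.} Let $m=\lceil8C_1B\ell/\rho\rceil$. Apply Proposition \ref{prop:sim} with $v=0$, $\tau=1/B$, $P=1$ and $Q=A^2+(C_1+1)m$. By \eqref{eq:multi}, $(Z/k,z)$ is a moment sampler for $\pi_j=1/k$ with bias $e^{-C_1m}$ and second moment $e^{O(Q)}$. Run Proposition \ref{prop:list} with accuracy $\rho/8$. Let $\cL$ be a maximal subset of its output with pairwise distances greater than $\rho/2$. Every regressor is within $5\rho/8$ of $\cL$, and every $v\in\cL$ is within $\rho/8$ of some regressor $w_{j(v)}$.

\emph{Step 2: fractional counts.} Put $\sigma=\rho/(32\sqrt\ell)$. For $v\in\cL$, let $f_v(w)$ be the probability that $v$ is the point of $\cL$ nearest to $w+\sigma g$. Then $\sum_vf_v=1$. Let $r=\|w-v\|$, and suppose that $v'\in\cL$ has $r'=\|w-v'\|<r$. If $v$ is nearest, then $2\sigma\ip{g}{v-v'}\ge r^2-r'^2$. As $\|v-v'\|\le r+r'$, we get $f_v(w)\le e^{-(r-r')^2/8\sigma^2}$. This is at most $(2k)^{-8}$ when $r-r'\ge\rho/4$. Hence
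\begin{equation}\label{eq:fv}
f_v(w_j)\le(2k)^{-8}\quad\text{if }\|w_j-v\|>\rho,\text{ or if }j=j(v')\text{ for some }v'\ne v.
\end{equation}
We now compute estimates $\widehat\omega_v$ of $\omega_v=\sum_jf_v(w_j)$ with error at most $(2k)^{-6}$.

Fix $v$, and let $u_j=w_j-v$ and $r_j=\|u_j\|$. Let $\phi(z)$ indicate that $v$ is the point of $\cL$ nearest to $v+\sigma z$, and let $\psi_j(\tau)=\E\phi(\tau u_j+g)$. Then $f_v(w_j)=\psi_j(1/\sigma)$. Differentiating the Gaussian density $N$ times produces a Hermite polynomial of $L^2$ norm $\sqrt{N!}$, so $|\psi_j^{(N)}|\le r_j^N\sqrt{N!}$.

Let $D$ be a large constant multiple of $\ell$. Apply Fact \ref{f:extra} with $2D$ nodes $\tau_i=i\sqrt\ell/(2DB)$ and target $1/\sigma$. It gives $\sum_i|L_i|\le(64eB/\rho)^{2D}$ and
\[
\Big|f_v(w_j)-\sum_iL_i\psi_j(\tau_i)\Big|\le\frac{(r_j/\sigma)^{2D}}{\sqrt{(2D)!}}\le\Big(\frac{32r_j}{\rho}\sqrt{\frac{e\ell}{2D}}\Big)^{2D}.
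\]
Let $R$ be the window of scale $4\rho$ and order $D$. Since $R(r_j)\le(24\rho/r_j)^{2D}$, multiplying the last bound by $R(r_j)$ makes it at most $4^{-D}\le(2k)^{-8}$, whatever $r_j$ is. Also $(1-R(r_j))f_v(w_j)\le(2k)^{-8}$, by Fact \ref{f:window} if $r_j\le\rho$ and by \eqref{eq:fv} otherwise. Therefore
\[
\Big|\omega_v-\sum_iL_i\sum_jR(r_j)\psi_j(\tau_i)\Big|\le(2k)^{-7}.
\]
Proposition \ref{prop:sim}, with $m=1$ and $\tau=\tau_i$, estimates each inner sum. Taking $Q=A^2+O(DB/\rho)$ large enough, the bias and the sampling error each contribute at most $(2k)^{-7}$ to the outer sum. The cost is $e^{O(Q)}$.

\emph{Step 3: rounding.} For $S\subseteq\cL$, let $\nu(S)$ be the number of indices $j$ with $\dist(w_j,S)\le\rho$. By \eqref{eq:fv},
\begin{equation}\label{eq:mass}
\widehat\omega_v\ge1-(2k)^{-5},\qquad \sum_{v\in S}\widehat\omega_v\le\nu(S)+(2k)^{-4}.
\end{equation}
Join two points of $\cL$ if they are within $2\rho$. Each regressor is within $\rho$ of exactly one connected component. So if $S$ is a component, then $\sum_{v\in S}\widehat\omega_v$ is within $(2k)^{-4}$ of $\nu(S)$.

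Choose a rooted spanning tree of each component, and let $\Omega_v$ be the sum of $\widehat\omega$ over the subtree of $v$. Write $\Omega_v=\lfloor\Omega_v+1/4k\rfloor+\theta_v$, so that $-1/4k\le\theta_v<1$. Define
\[
k_v=\lfloor\Omega_v+1/4k\rfloor-\sum_{c\text{ child of }v}\lfloor\Omega_c+1/4k\rfloor=\widehat\omega_v-\theta_v+\sum_{c\text{ child of }v}\theta_c.
\]
By \eqref{eq:mass}, the integer $k_v$ exceeds $-1$, so $k_v\ge0$. Over a component $S$ the $k_v$ telescope to $\nu(S)$, so $\sum_vk_v=k$. We output $k_v$ copies of each $v$.

Let $S\subseteq\cL$, and let $S^+$ consist of $S$ and the children of its elements. In $\sum_{v\in S}k_v$, the $\theta_c$ of every child $c\in S$ of an element of $S$ cancels. Each remaining $-\theta_v$ is at most $1/4k$, and each remaining $\theta_c$ is at most $\widehat\omega_c+(2k)^{-5}$. Hence
\[
\sum_{v\in S}k_v\le\sum_{v\in S^+}\widehat\omega_v+k(2k)^{-5}+\tfrac14<\nu(S^+)+1.
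\]
By integrality, at least $\sum_{v\in S}k_v$ regressors are within $3\rho$ of $S$. Hall's theorem now gives $\dm(\widehat W,W)\le3\rho$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

For $d\le k$, apply Proposition \ref{prop:hull} and then Proposition \ref{prop:count} with $\rho=\eps/6$. This achieves error $\eps/2$. By Markov's inequality we may abort the algorithm once it exceeds $N=k^{O(B^2+B/\eps)}$ samples or operations.

For $d>k$ we use two lemmas from \cite{CDIZ23}. Neither of them assumes separation.

\begin{fact}[{\cite[Section 4.2]{CDIZ23}}]\label{f:sub}
Let $y_+=\max\{y,0\}$, $M=\E[y_+^2xx^\top]$ and $p_j=\P[y=y_j>0]$. The matrix $M_0=M-\E[y_+^2]I$ vanishes on the orthogonal complement of the regressors, and $M_0\succeq2\sum_jp_jw_jw_j^\top$. If $n/d$ exceeds a large constant, then with probability $0.999$ the empirical version $\widehat M$ from $n$ samples has operator-norm error at most $\poly(B)\log(kn)\sqrt{d/n}$.
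\end{fact}

With probability at least $1/2$ we have $\ip{w_j}{x}\ge-2A$ and $y_i\le2A$ for all $i\ne j$. Independently, $\eta_j>4A$ with probability $e^{-O(A^2)}$. Hence $p_j\ge e^{-O(A^2)}$ for every $j$.

Let $\xi=\min\{\eps/2,\,1/(500\sqrt{Nk})\}$. With $\widetilde O(d)\cdot k^{O(B^2+B/\eps)}$ samples, the error of $\widehat M$ is at most $\xi^2\min_jp_j$. Let $V$ be the span of its top $k$ eigenvectors. Since $M_0$ has rank at most $k$, every unit vector $u\perp V$ has $u^\top M_0u\le2\xi^2\min_jp_j$. So the projection $w_j'$ of $w_j$ onto $V$ satisfies $\|w_j-w_j'\|\le\xi$.

Run the $k$-dimensional algorithm on fresh samples, with the covariates projected onto $V$. Under the parameter $W'$, these are exact samples from the $k$-dimensional model. The Kullback--Leibler divergence between the laws of $(x,y_1,\dots,y_k)$ under $W$ and $W'$ is $\frac12\sum_j\|w_j-w_j'\|^2\le k\xi^2/2$. By Pinsker's inequality, $N$ samples from the two models are within total variation $10^{-3}$. So the output is within $\eps/2$ of $W'$, and hence within $\eps$ of $W$. \qed

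\section{A Matching Lower Bound}

We exhibit two pairs of instances. In each pair, some regressor of one instance is more than $2\eps$ from all regressors of the other. If single samples from the two instances are within total variation $\delta$, then any estimator as in Theorem \ref{thm:lower} needs at least $1/(3\delta)$ samples. Since $B/\eps\ge4$, taking $C$ large makes $k$ large.

\subsection{Dependence on the Norm}

Let $w_j=Be_j$ for $j<k$, where $e_j$ is the $j$-th basis vector, and let $w_k=\pm e_k$. Couple the two instances through the same $x$ and $\eta$, and put $t=\sqrt{(1+B^2)\log k}$. The responses agree unless $y_k>t$ in one of the instances or $\max_{j<k}y_j\le t$. The $y_j$ with $j<k$ are independent with variance $1+B^2$, and $y_k$ has variance $2$. So
\[
\delta\le2e^{-t^2/4}+\Phi\big(\sqrt{\log k}\big)^{k-1}\le2k^{-B^2/4}+\exp(-k^{1/4})\le3k^{-B^2/4}.
\]
Thus $k^{B^2/8}$ samples are necessary. These instances satisfy \eqref{eq:uncovered} with $\Delta=1$, so the bound also applies in the setting of Theorem \ref{thm:sep}.

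\subsection{Dependence on the Accuracy}

We need a quadrature rule with equal weights. General existence theorems of this kind are known \cite{Kan15}. Appendix \ref{app:quad} proves the following version directly, by a classical argument with self-reciprocal polynomials. Here $T_r$ is the Chebyshev polynomial of degree $r$.

\begin{lemma}\label{lem:quad}
Let $p_1,\dots,p_m$ be real numbers with $|p_r|\le V$, where $V\ge1$. For every integer $K\ge14Vm^2$ there are $s_1,\dots,s_K\in[-1,1]$ with $\sum_iT_r(s_i)=p_r$ for $1\le r\le m$.
\end{lemma}

We may assume $B/\eps\ge200$, since otherwise $B/\eps\le200B^2$ and the previous bound suffices. All regressors will lie on one coordinate axis, so we treat them and $x$ as scalars.

\paragraph{The instances.}
Put $a=64\eps/B$, $s_0=\cosh a$, $m=\lfloor(\log k)/2a\rfloor$ and $K=\lfloor k/4\rfloor$. For $r\le m$ we have $T_r(s_0)=\cosh(ra)\le\sqrt k$. Also $K-1\ge14\sqrt k\,m^2$, because $k\ge(B/\eps)^C$. Lemma \ref{lem:quad} gives two multisets of size $K$:
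\begin{itemize}
\item $K$ points of $[-1,1]$ with $p_r=T_r(s_0)$;
\item $K-1$ points of $[-1,1]$ with $p_r=0$, together with $s_0$.
\end{itemize}
Every polynomial of degree at most $m$ has the same sum over both.

Replace each point $s$ by the two \emph{inner} regressors $\pm\frac B8\sqrt{(s_0-s)/(s_0+1)}$. The two resulting multisets lie in $[-B/8,B/8]$ and have equal power sums up to degree $2m+1$. The second contains $0$. Every point of the first has absolute value at least $\frac B8\tanh(a/2)>2\eps$. Complete both instances with the same $k-2K$ \emph{outer} regressors at $\pm B$, using at least $K$ of each sign.

\paragraph{The total variation distance.}
Fix $x$. Except with probability $2^{-K}$, some outer response exceeds $B|x|$. It therefore suffices to compare, in the two instances, the maximum of $B|x|$ and the inner responses. Let $\lambda=\Phi'/\Phi$ and $\varrho(t)=\sum_{j\text{ inner}}\lambda(t-w_jx)$. Then
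\[
\prod_{j\text{ inner}}\Phi(t-w_jx)=\exp\Big(-\int_t^\infty\varrho\Big).
\]
So this maximum is distributed as the largest of $B|x|$ and the points of a Poisson process on $(B|x|,\infty)$ with intensity $\varrho$. Call the two intensities $\varrho_1$ and $\varrho_2$. Coupling the two processes bounds the conditional total variation distance by $2^{-K}+\int_{B|x|}^\infty|\varrho_1-\varrho_2|$.

Let $t>B|x|$, and let $\zeta=\zeta_1+\mathrm i\zeta_2$ satisfy $|\zeta-t|\le t/2$. Then $\zeta_1>0$ and $\zeta_1^2-\zeta_2^2\ge t^2/4$. Integrating $\Phi'$ along the horizontal ray from $\zeta$ gives
\[
|1-\Phi(\zeta)|\le e^{\zeta_2^2/2}\big(1-\Phi(\zeta_1)\big)\le\tfrac12e^{(\zeta_2^2-\zeta_1^2)/2}\le\tfrac12.
\]
Hence $\lambda$ is holomorphic on this disc, and $|\lambda|\le2|\Phi'|\le e^{-t^2/8}$ there. By Cauchy's estimate, its $r$-th Taylor coefficient at $t$ is at most $e^{-t^2/8}(2/t)^r$ in absolute value. Inner regressors have $|w_jx|\le t/8$, and the terms of degree at most $2m+1$ cancel between the instances. Thus
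\[
|\varrho_1(t)-\varrho_2(t)|\le4Ke^{-t^2/8}\sum_{r\ge2m+2}4^{-r}\le\frac{k}{12}\,16^{-m}e^{-t^2/8}.
\]
Integrating over $t$ gives $\delta\le2^{-K}+k16^{-m}\le2k^{-B/(100\eps)}$. So $k^{\Omega(B/\eps)}$ samples are necessary. The larger of the two bounds proves Theorem \ref{thm:lower}. \qed

\section{Parameter Estimation under Pairwise Separation}

We now prove Theorem \ref{thm:sep}. Theorem \ref{thm:main} supplies a warm start. We then construct a statistic whose mean is close to the identity as a function of the regressors, and cancel its remaining bias by simulation. For tuples of vectors write $\|H\|_*=\max_j\|h_j\|$.

\paragraph{The statistic.}
Let $\rho=c_0\Delta/100$ and run Theorem \ref{thm:main} with accuracy $\rho$. After relabeling, its output $V=(v_1,\dots,v_k)$ lies in $\cB(B)$ and satisfies $\|V-W\|_*\le\rho$. Let $\cD_r=\{W':\|W'-V\|_*\le r\}$. From now on we use $2B$ as the norm bound. Then $\{0,v_1,\dots,v_k\}$ is an envelope for every $W'\in\cD_{2\rho}$. For such $W'$ we have $\|w_i'-v_i\|\le2\rho$, while $\|w_j'-v_i\|\ge\Delta-4\rho\ge96\rho$ for $j\ne i$.

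Let $D$ be a large constant multiple of $\lceil\log(2kB/\Delta)\rceil$, and let $R$ be the window of scale $8\rho$ and order $D$. By Fact \ref{f:window}, $R(\|w_j'-v_i\|)$ is within $4^{-D}$ of $1$ if $j=i$, and within $4^{-D}$ of $0$ otherwise. Apply Proposition \ref{prop:sim} with this window, center $v_i$, $m=1$, $\tau=1/2B$ and a suitable $Q=O(A^2+DB/\Delta)$ with $Q\ge2D$. Put $S_i=Zz/\tau\in\R^d$ and define
\[
\Gamma(W')=(\E_{W'}S_1,\dots,\E_{W'}S_k),\qquad \mathcal E(W')=\Gamma(W')-(W'-V).
\]
Take $\phi(z)=\ip{\theta}{z}/\tau$ for unit vectors $\theta$. On $\cD_{2\rho}$ we obtain
\begin{equation}\label{eq:stat}
\|\mathcal E(W')\|_*\le\delta:=10Bk4^{-D},\qquad \E_{W'}\ip{\theta}{S_i}^2\le e^{O(Q)}.
\end{equation}

\begin{lemma}\label{lem:lip}
The map $\mathcal E$ is $\frac12$-Lipschitz on $\cD_\rho$ in the norm $\|\cdot\|_*$.
\end{lemma}
\begin{proof}
Fix $W'\in\cD_\rho$, a direction $H$ with $\|H\|_*=1$, an index $i$ and a unit vector $\theta$. Let $f(t)=\ip{\theta}{\mathcal E_i(W'+tH)}$. As $\cD_\rho$ is convex, it suffices to show that $|f'(0)|\le1/2$. By \eqref{eq:stat}, $|f|\le\delta$ on $[-\rho,\rho]$.

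Moving the regressors by $tH$ has the same effect as shifting each $\eta_j$ by $t\ip{h_j}{x}$. So
\[
\E_{W'+tH}S_i=\E_{W'}[S_iL_t],\qquad L_t=\exp\sum_j\Big(t\ip{h_j}{x}\eta_j-\tfrac12t^2\ip{h_j}{x}^2\Big).
\]
For complex $t$ we have $\E_\eta|L_t|^2=\exp(|t|^2\sum_j\ip{h_j}{x}^2)$. If $|t|\le1/(2\sqrt k)$, H\"older's inequality bounds the Gaussian mean of this by $\sqrt2$. The rejection step in Proposition \ref{prop:sim} does not depend on $y$ and at most doubles the bound. By Cauchy--Schwarz and \eqref{eq:stat}, $f$ extends holomorphically to this disc, with $|f|\le e^{O(Q)}$.

Let $t_0=\rho/(4\sqrt k)$. For some $N=O(Q)$, the Taylor polynomial of $f$ of degree $N$ is within $\delta$ of $f$ on $[-t_0,t_0]$, and so is bounded by $2\delta$ there. Bernstein's inequality gives
\[
|f'(0)|\le2\delta N/t_0\le\poly(kB/\Delta)\,D\,4^{-D}\le1/2.\qedhere
\]
\end{proof}

\paragraph{The iteration.}
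By \eqref{eq:stat}, $e^{O(Q)}d/\eps^2$ samples give an estimate $\widehat\Gamma$ with $\|\widehat\Gamma-\Gamma(W)\|_*\le\eps/8$. Start from $W^{(0)}=V$. At step $t$, generate synthetic samples from $W^{(t)}$ and compute $\Gamma^{(t)}$ within $\eps/8$ of $\Gamma(W^{(t)})$. Let $W^{(t+1)}$ be the columnwise projection of $W^{(t)}+\widehat\Gamma-\Gamma^{(t)}$ onto $\cD_\rho$. We have
\[
W^{(t)}+\Gamma(W)-\Gamma(W^{(t)})-W=\mathcal E(W)-\mathcal E(W^{(t)}).
\]
Since $W\in\cD_\rho$, Lemma \ref{lem:lip} yields
\[
\|W^{(t+1)}-W\|_*\le\tfrac12\|W^{(t)}-W\|_*+\eps/4.
\]
After $O(\log(2/\eps))$ steps the error is at most $\eps$. A union bound over the steps costs one more factor $\log(2/\eps)$ in synthetic samples. Finally, $e^{O(Q)}=k^{O(B^2)}(kB/\Delta)^{O(B/\Delta)}$, which proves Theorem \ref{thm:sep}. \qed

\begin{thebibliography}{LDWR21}\small
\bibitem[ABC+15]{ABC15} H.-C. An, A. Bhaskara, C. Chekuri, S. Gupta, V. Madan, O. Svensson. Centrality of trees for capacitated $k$-center. \emph{Mathematical Programming} 154, 2015.
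\bibitem[BKS15]{BKS15} B. Barak, J. Kelner, D. Steurer. Dictionary learning and tensor decomposition via the sum-of-squares method. \emph{STOC}, 2015.
\bibitem[CDIZ23]{CDIZ23} Y. Cherapanamjeri, C. Daskalakis, A. Ilyas, M. Zampetakis. What makes a good fisherman? Linear regression under self-selection bias. \emph{STOC}, 2023. arXiv:2205.03246.
\bibitem[DD26]{DD26} Do Ngoc Tuan, Dao Quang Hiep. Optimal recovery from moments and polynomial-time density estimation for Gaussian location mixtures. arXiv:2611.36890.
\bibitem[DK25]{DK25} I. Diakonikolas, D. M. Kane. Implicit high-order moment tensor estimation and learning latent variable models. arXiv:2411.15669.
\bibitem[FJ72]{FJ72} R. C. Fair, D. M. Jaffee. Methods of estimation for markets in disequilibrium. \emph{Econometrica} 40, 1972.
\bibitem[GM24]{GM24} J. Gaitonde, E. Mossel. Sample-efficient linear regression with self-selection bias. arXiv:2402.14229.
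\bibitem[GMR93]{GMR93} C. Gouri\'eroux, A. Monfort, E. Renault. Indirect inference. \emph{Journal of Applied Econometrics} 8, 1993.
\bibitem[Kan15]{Kan15} D. M. Kane. Small designs for path-connected spaces and path-connected homogeneous spaces. \emph{Transactions of the AMS} 367, 2015.
\bibitem[KMZ26]{KMZ26} A. Kalavasis, A. Mehrotra, F. Zhou. Can SGD select good fishermen? Local convergence under self-selection biases. \emph{COLT}, 2026. arXiv:2504.07133.
\bibitem[LDWR21]{LDWR21} J. Leiner, B. Duan, L. Wasserman, A. Ramdas. Data fission: splitting a single data point. arXiv:2112.11079.
\bibitem[LL22]{LL22} A. Liu, J. Li. Clustering mixtures with almost optimal separation in polynomial time. \emph{STOC}, 2022. arXiv:2112.00706.
\bibitem[Roy51]{Roy51} A. D. Roy. Some thoughts on the distribution of earnings. \emph{Oxford Economic Papers} 3, 1951.
\bibitem[WY20]{WY20} Y. Wu, P. Yang. Optimal estimation of Gaussian mixtures via denoised method of moments. \emph{Annals of Statistics} 48, 2020.
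\bibitem[Zho26]{Zho26} F. Zhou. Linear regression with self-selection bias in polynomial time. arXiv:2611.17228.
\end{thebibliography}

\appendix

\section{Missing Proofs}

\subsection{Proofs of Facts \ref{f:coef}--\ref{f:extra}}\label{app:poly}

\emph{Fact \ref{f:coef}.} Expand the polynomial in the Chebyshev basis of the interval. Each coefficient in this basis is at most $2$ in absolute value. By the three-term recurrence, the absolute values of the monomial coefficients of the $r$-th basis polynomial sum to $e^{O(r)}$.

\medskip\noindent\emph{Fact \ref{f:fejer}.} For $t=\sin^2\vartheta$ define
\[
F_N(t)=\Big(\frac{\sin N\vartheta}{N\sin\vartheta}\Big)^2=\frac1{N^2}\sum_{a,a'=1}^N\cos\big(2(a-a')\vartheta\big).
\]
The second form is a polynomial of degree $N-1$ in $\cos2\vartheta=1-2t$, and it is at most $1$. The first form gives $0\le F_N\le1/(N^2t)$. Finally, $\cos(2r\vartheta)\ge1-2r^2t$ for integers $r$, and $(a-a')^2$ has average $(N^2-1)/6$. So $F_N\ge1-N^2t$.

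\medskip\noindent\emph{Fact \ref{f:window}.} Let $t=(e^{r^2/4B^2}-1)/(e-1)$, so that $r^2/8B^2\le t\le r^2/4B^2$. Let $N=\lceil B/\rho\rceil\le2B/\rho$ and $F=F_N(t)$. Then $F\le8\rho^2/r^2$ and $1-F\le r^2/\rho^2$. Define $R=\P[\mathrm{Bin}(2D,F)\ge D]$. This is a polynomial of degree at most $2DN$ in $e^{r^2/4B^2}$. A union bound over sets of $D$ trials gives $R\le(4F)^D$ and $1-R\le(4(1-F))^D$.

\medskip\noindent\emph{Fact \ref{f:extra}.} The error bound is the Lagrange remainder formula. For the coefficients,
\[
|L_i|\le\frac{(NH_1/H_0)^{N-1}}{i!\,(N-1-i)!}.
\]
Summing over $i$ gives $(2H_1/H_0)^{N-1}N^N/N!\le(2eH_1/H_0)^N$. \qed

\subsection{Proof of Lemma \ref{lem:quad}}\label{app:quad}

Let $E(z)=\exp(-\sum_{r\le m}p_rz^r/r)$. For $|z|\le1+1/m$ we have $e^{-3Vm}\le|E(z)|\le e^{3Vm}$. Let $P$ be the Taylor polynomial of $E$ of degree $N=\lceil11Vm^2\rceil$. On the closed unit disc, Cauchy's estimate gives
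\[
|E-P|\le e^{3Vm}\,m\,(1+1/m)^{-N}\le e^{3Vm}\,m\,2^{-11Vm}<e^{-3Vm}.
\]
So $P$ has no zeros there.

Let $P^*(z)=z^KP(1/z)$. This is a monic polynomial of degree $K$, and it is divisible by $z^{m+1}$ because $K>N+m$. The coefficients of $P$ are real, so $|P^*|=|P|$ on the unit circle. By the maximum principle, $|P^*/P|<1$ in the open disc, and hence $P+P^*$ has no zeros in the open disc. Its zeros are invariant under $z\mapsto1/z$, so all $K$ of them lie on the circle. We may therefore write
\[
P(z)+P^*(z)=\prod_{i=1}^K\big(1-ze^{\mathrm i\vartheta_i}\big).
\]
The left side agrees with $E$ up to order $m$. Taking logarithms gives $\sum_ie^{\mathrm ir\vartheta_i}=p_r$ for $1\le r\le m$. Take real parts and set $s_i=\cos\vartheta_i$. \qed

\end{document}
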